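# Exit times in multifractal turbulence: two power laws in place of an intermediate range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multifractal model has been used to predict three ranges for the moments of the time a turbulent signal needs to leave a velocity window of size $\delta$: an inertial power law, a pseudo-algebraic intermediate dissipative range, and a smooth law $\delta^p$. We compute the scaling of these moments rigorously, for every order and uniformly in threshold and Reynolds number, for a wide class of multifractal signals with a fluctuating viscous cutoff. For $p>0$ the result is a sum of two power laws, $\delta^{\chi_p}+Re^{-\kappa_p}\delta^{m_p}$. The pseudo-algebraic range exists only for $p<0$. The formula for $\chi_p$ contains the classical multifractal and bifractal predictions and shows exactly when the former fails. The dissipative exponent is $m_p=\min_k[p/k+(k-1)/2]$, and we also derive it from the randomly forced Navier–Stokes equations.

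## 1. Introduction

The multifractal description of turbulence [1, 2] assigns a dimension $D(h)$ to the set where velocity differences scale with exponent $h$. As stressed in the review by Boffetta, Mazzino and Vulpiani [3], its strength is that $D(h)$ then fixes many other statistics. Two examples are the intermediate dissipative range of Frisch and Vergassola [4] and Nelkin's gradient moments [5]. Both follow from the fluctuating dissipative scale of Paladin and Vulpiani [6].

Exit times, introduced in this context by Jensen [7], probe the laminar part of the signal. We use units in which the integral time and velocity equal one, so that $Re=1/\nu$, and set

$$
T=\min\big(1,\ \inf\{t>0:|v(t)-v(0)|\ge\delta\}\big),\qquad \Sigma_p(\delta)=\langle T^p\rangle . \tag{1}
$$

Biferale, Cencini, Vergni and Vulpiani [8] predicted the inertial exponent

$$
\chi_p^{\rm MF}=\min_h\frac{p+3-D(h)}{h}. \tag{2}
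$$

Let $h_s$ be the minimizer, and define $h(\delta)$ by $\delta=\nu^{h/(1+h)}$. Below $\delta_m=\nu^{h_s/(1+h_s)}$ they predicted the pseudo-algebraic law

$$
\Sigma_p(\delta)\sim\delta^{[p+3-D(h(\delta))]/h(\delta)}, \tag{3}
$$

followed by $\Sigma_p\sim\delta^p$ at the smallest thresholds. For non-intermittent signals of smoothness $1\le q\le2$, Biferale *et al.* [9, 10] recognized the role of extrema and obtained the bifractal exponent

$$
\min\big(p,\ p/q+1-1/q\big). \tag{4}
$$

These predictions, reviewed in Sections 3.3 and 7 of [3], rest on scaling arguments. The inversion formula behind (2) was studied for measures in [11] and for turbulent signals in [12, 13]. Measurements are reported in [8, 14, 15]. We are not aware of an earlier treatment that combines intermittency, flat points and viscosity.

Our aim is to replace (2)–(4) with a single proved formula. Section 2 introduces the signals and two Gaussian estimates. Section 3 proves the formula and compares it with the older predictions. Section 4 treats the Navier–Stokes equations. The Appendix checks our hypotheses for multiplicative cascades.

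## 2. From the multifractal model to laminar events

### 2.1 The signals

We follow the sequential construction of [16] and add the cutoff of [6]. With $\ell_n=2^{-n}$, let

$$
v(t)=\sum_{n\ge0}b_n(t)\,g_n(t/\ell_n),\qquad b_n(t)=a_n(t)\,\Theta\big(a_n(t)\ell_n/\nu\big). \tag{5}
$$

The $g_n$ are independent copies of a centered stationary Gaussian process with a nonzero, compactly supported spectral density. The smooth function $\Theta$ takes values in $[0,1]$, vanishes on $[0,1/2]$ and equals one on $[1,\infty]$. It removes eddies whose local Reynolds number is small. Throughout Sections 2 and 3, $0\le\nu\le1$ and $0<\delta\le1/2$.

The amplitudes $a_n(t)>0$ are jointly stationary and independent of the $g_n$, with $a_0\equiv1$. We write $a_n=a_n(0)=\ell_n^{h_n}$.

Let $c(h)=3-D(h)\in[0,\infty]$ be lower semicontinuous, infinite below some $h_{\min}>0$, and such that $c(h)/h\to\infty$ as $h\to\infty$. We assume:

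- **(H1)** $a_{n+1}(t)\le2^{-h_{\min}}a_n(t)$, and $|\partial_t^i\ln a_n(t)|\le C_i\ell_n^{-i}$ for all $i\ge1$.
- **(H2)** For each $\varepsilon>0$ there is $C$ such that $P(h_n\in I)\le C\ell_n^{\inf_Ic-\varepsilon}$ for all intervals $I$ and all $n\ge1$.
- **(H3)** If $c(h)<\infty$ and $\varepsilon>0$, there is $C$ such that, for all $n$,
$$P\big(C^{-1}\ell_j^{h+\varepsilon}\le a_j\le C\ell_j^{h-\varepsilon}\ \text{ for all } j\le n\big)\ge C^{-1}\ell_n^{c(h)+\varepsilon}.$$

The last two conditions express the multifractal hypothesis: scaling with exponent $h$ down to $\ell$ has probability $\ell^{3-D(h)}$. Neither independent multipliers nor concavity of $D$ is required.

The symbols $\lesssim$ and $\asymp$ hide constants independent of $\delta$, $\nu$, the scales and the realization of the amplitudes. We write $A\approx B$ if $\delta^\varepsilon B\lesssim A\lesssim\delta^{-\varepsilon}B$ for every $\varepsilon>0$.

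### 2.2 Counting flat points

A heuristic count suggests the answer. To remain within $\ell^s$ for a time $\ell$, the signal needs weak eddies, with $h\ge s$. In addition, each large-scale derivative of order $i<s$ must be accidentally smaller than $\ell^{s-i}$. This costs a further factor $\ell^{\Gamma(s)}$, where

$$
\Gamma(s)=\sum_{i\ge1}(s-i)_+ .
$$

Points of different degeneracy therefore compete, as in Berry's singularity-dominated fluctuations [17].

For $p>0$, let $k$ be the integer with $k(k-1)/2<p\le k(k+1)/2$. Set $w_1=\dots=w_{k-1}=1$ and $w_k=p/k-(k-1)/2\in(0,1]$, so that $\sum_i i\,w_i=p$. Define

$$
m_p=\sum_{i\le k}w_i=\min_{j=1,2,\dots}\Big[\frac pj+\frac{j-1}2\Big],\qquad \Omega_p(h)=\sum_{i\le k}w_i\,(i-h)_+ , \tag{6}
$$

$$
\chi_p=\min_{0<s\le h}\frac{p+c(h)+\Gamma(s)}{s},\qquad \kappa_p=\min_h\frac{c(h)+\Omega_p(h)}{1+h}. \tag{7}
$$

The minima are attained by the assumptions on $c$. From $(i-s)_+=i-s+(s-i)_+$ we obtain

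$$
p+\Gamma(s)-s\,m_p\ge\Omega_p(s),\quad\text{with equality for } s\le k. \tag{8}
$$

In particular $\chi_p\ge m_p$.

### 2.3 Two Gaussian estimates

Let $M_\ell=\max_{0\le t\le\ell}|v(t)-v(0)|$. For $\ell<1$, the events $T>\ell$ and $M_\ell<\delta$ coincide. A subscript $a$ denotes conditioning on all the amplitudes, under which $v$ is a centered Gaussian process.

Put $\lambda=e^{C_1}$. By (H1), on $[0,\ell_n]$ we have $\lambda^{-1}\le a_n(t)/a_n\le\lambda$ and $|b_n^{(i)}|\lesssim a_n\ell_n^{-i}$. Let $n_D$ be the first $n\ge1$ with $a_n\ell_n<\lambda\nu$, with $n_D=\infty$ if $\nu=0$. For $n<n_D$ we have $b_n(t)=a_n(t)$ on $[0,\ell_n]$.

**Lemma 1.** *Fix $K\ge1$. If $n<n_D$ and $\ell\le\ell_n$, then*

$$
P_a(M_\ell<\delta)\lesssim\prod_{i=1}^K\min\Big(1,\frac{\delta}{\ell^i\max(1,a_n\ell_n^{-i})}\Big), \tag{9}
$$

*and ${\rm Var}_a[v(\ell)-v(0)]\gtrsim(a_n\ell/\ell_n)^2$.*

*Proof.* The functions $\psi(x)=a_n(\ell_nx)/a_n$ lie in a fixed compact set of strictly positive functions in $C^K[0,1]$. For $0\le r\le1/K$, consider the vector of normalized forward differences

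$$\big(r^{-i}\Delta_r^i(\psi g_n)(0)\big)_{1\le i\le K},$$

interpreted as derivatives when $r=0$.

A nontrivial linear combination of its components is a nonzero, finitely supported distribution applied to $g_n$. The Fourier transform of that distribution is a nonzero entire function, so the combination has positive variance. The covariance matrix is continuous in $(r,\psi)$. By compactness it is bounded below by a fixed positive multiple of the identity.

Let $d_i=\Delta_{\ell/K}^iv(0)$. Covariances of independent eddies add. Keeping only eddies $0$ and $n$ gives

$$
{\rm Cov}_a(d)\gtrsim{\rm diag}\big[\ell^{2i}\max(1,a_n\ell_n^{-i})^2\big].
$$

For $K=1$ this is the variance bound. Finally, $M_\ell<\delta$ implies $|d_i|\le2^i\delta$. Keep the indices for which the factor in (9) is less than one, and bound their joint Gaussian density by its maximum. ∎

**Lemma 2.** *Fix $K\ge0$ and $p>0$. There is $\gamma\in(0,1)$ with the following properties, for any $n$ and any numbers $\sigma_i\ge\sum_{j\le n}a_j\ell_j^{-i}$ satisfying $\sigma_{i+1}\ell_n\le\sigma_i$.*

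*(a) Suppose $\ell\le\ell_n$ and $\sigma_{K+1}\ell^{K+1}\le\gamma\delta$. If either $a_n\le\gamma\delta$ or $a_n\ell_n\le\gamma\nu$, then*

$$P_a(M_\ell<\delta)\gtrsim\prod_{i=1}^K\min\big(1,\delta/(\sigma_i\ell^i)\big).$$

*(b) If $a_n\ell_n\le\gamma\nu$ and $\delta\le\sigma_k\ell_n^k$, then $\langle T^p\rangle_a\gtrsim\delta^{m_p}\prod_{i\le k}\sigma_i^{-w_i}$.*

*Proof.* Write $v=V+U$, where $V$ contains the eddies $j\le n$. All suprema below are over $[0,\ell_n]$. We have $\langle\sup|V^{(i)}|\rangle_a\lesssim\sigma_i$. Since $\langle\max_{[0,2^r]}|g_j|\rangle\lesssim\sqrt r$ for $r\ge1$, (H1) also gives

$$
\langle\sup|U|\rangle_a\lesssim a_n\sum_{r\ge1}2^{-rh_{\min}}\sqrt r\lesssim a_n .
$$

Moreover, $U$ vanishes on this interval if $a_n\ell_n\le\nu/(2\lambda)$. For small $\gamma$, the seminorm

$$\rho=\ell^{K+1}\sup|V^{(K+1)}|+2\sup|U|$$

therefore satisfies $P_a(\rho\le\delta/2)\ge1/2$, by Markov's inequality.

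By Taylor's formula, $M_\ell<\delta$ whenever $\rho\le\delta/2$ and $|V^{(i)}(0)|\ell^i\le\delta/4$ for $1\le i\le K$. The Khatri–Šidák inequality [18] states that, under a centered Gaussian law, a symmetric slab and a symmetric convex set are nonnegatively correlated. Applying it $K$ times proves (a).

For (b), use (a) with $K=k-1$ and $\ell=(\gamma\delta/\sigma_k)^{1/k}\le\ell_n$. The ratios $z_i=\delta/(\sigma_i\ell^i)$ increase with $i$ up to $z_k=1/\gamma$. Hence

$$
\langle T^p\rangle_a\gtrsim\ell^p\prod_{i\le k}z_i^{w_i}=\delta^{m_p}\prod_{i\le k}\sigma_i^{-w_i}.\qquad∎
$$

## 3. Consequences of multifractality for exit times

### 3.1 The two-power law

**Theorem 1.** *Assume (H1)–(H3). For every $p>0$, uniformly in $\delta$ and $\nu$,*

$$
\boxed{\ \Sigma_p(\delta)\approx\delta^{\chi_p}+\nu^{\kappa_p}\delta^{m_p}\ } \tag{10}
$$

*with the second term omitted when $\nu=0$.*

*Proof of the upper bound.* We start from

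$$
\Sigma_p\lesssim\sum_{N\ge1}\ell_N^p\,P(M_{\ell_N}<\delta). \tag{11}
$$

The terms with $\ell_N^p\le\delta^{\chi_p}$ sum to $O(\delta^{\chi_p})$. There remain $O(\ln(1/\delta))$ scales $\ell=\ell_N$, and for these $\ell^{-\varepsilon}\le\delta^{-O(\varepsilon)}$. We split each term according to the position of the cutoff.

*Case $N<n_D$.* Use (9) with $n=N$ and $K\ge\max(2\chi_p,\chi_p/\varepsilon)$. If $a_N>\delta^{1-\varepsilon}$, the conditional probability is $O(\delta^{\varepsilon K})=O(\delta^{\chi_p})$.

Otherwise, define $s>0$ by $\ell^s=\delta^{1-\varepsilon}$. Then $h_N\ge s$, so (H2) and (9) bound the contribution by a constant times $\ell^{e-\varepsilon}$, where

$$
e=p+\inf_{h\ge s}c(h)+\sum_{i\le K}(s-i)_+ .
$$

For $s\le K+1$ the last sum is $\Gamma(s)$, and for larger $s$ it is at least $Ks/2$. In both cases $e\ge s\chi_p$. The contribution is thus $O(\delta^{\chi_p-O(\varepsilon)})$.

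*Case $n_D=n\le N$.* Take $K=k$ and use $\min(1,z)\le z^{w_i}$ in the $i$-th factor of (9). If $\lambda\nu\ge1$, eddy $0$ gives $\ell^pP_a(M_\ell<\delta)\lesssim\delta^{m_p}$, which suffices.

Otherwise, define $h>-1$ by $\ell_n^{1+h}=\lambda\nu$. The event $n_D=n$ implies $h_n>h$ and $a_{n-1}\ge\ell_n^h/2$. Applying (9) to eddy $n-1$ gives

$$\ell^pP_a(M_\ell<\delta)\lesssim\delta^{m_p}\ell_n^{\Omega_p(h)}.$$

Since $\Omega_p$ is nonincreasing and $\kappa_p\ge0$,

$$\inf_{h'\ge h}c(h')+\Omega_p(h)\ge\kappa_p(1+h).$$

By (H2), the contribution is $O(\nu^{\kappa_p}\delta^{m_p-O(\varepsilon)})$. Summing over $n\le N$ and over $N$ costs only logarithms.

*Proof of the lower bound.* Fix $h$ with $c(h)<\infty$, and put $h'=h-2\varepsilon>0$. On the event in (H3) we have $a_n\le C\ell_n^{h'}$, and Lemma 2 applies with $\sigma_i=C\ell_n^{-(i-h')_+}$.

Given $0<s\le h'$, choose the largest $\ell_n$ with $C\ell_n^s\le\gamma\delta$. Lemma 2(a), with $\ell=\ell_n$ and $K=\lceil h\rceil$, gives $P_a(M_\ell<\delta)\gtrsim\ell^{\Gamma(s)}$. Therefore, for every $\nu$,

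$$
\Sigma_p\gtrsim\delta^{[p+c(h)+\varepsilon+\Gamma(s)]/s}. \tag{12}
$$

The exponent can be made arbitrarily close to $\chi_p$.

Now let $\nu>0$, and let $h$ attain $\kappa_p$. Choose the largest $\ell_n$ with $C\ell_n^{1+h'}\le\gamma\nu$. Put $s=\min(k,h')$, so that $\sigma_k\ell_n^k=C\ell_n^s$ and $\Omega_p(s)=\Omega_p(h')$. Then

$$
\Sigma_p\gtrsim\delta^{m_p}\ell_n^{\,c(h)+\varepsilon+\Omega_p(h')}\gtrsim\delta^{m_p}\nu^{\kappa_p+O(\varepsilon)} .
$$

The first inequality follows from Lemma 2(b) and (H3) if $\delta\le C\ell_n^s$. If $\delta>C\ell_n^s$, it follows from (12) and the equality in (8).

It remains to absorb $\nu^{O(\varepsilon)}$. If $\kappa_p>0$, the second term of (10) dominates only when $\nu\ge\delta^{\chi_p/\kappa_p}$, and there the loss is $\delta^{O(\varepsilon)}$. If $\kappa_p=0$, then $c(h)=0$ for some $h\ge k$. Taking $s=k$ in (7) gives $\chi_p=m_p$, so (12) suffices. ∎

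### 3.2 Comparison with the classical predictions

*Inertial range.* Equation (7) gives $\chi_p\ge\chi_p^{\rm MF}$. Equality requires $s=h$ and $\Gamma(s)=0$. Hence **(2) is correct if and only if its minimum is attained at some $h\le1$.** Moreover,

$$\chi_p\ge m_p\ge\sqrt{2p}-\tfrac12,$$

however strong the intermittency.

*More-than-smooth signals.* Take $a_n=\ell_n^q$, and give $g_n$ the spectral density $|\omega|^{-1-2q}$ on $1\le|\omega|<2$. At $\nu=0$ the signal is Gaussian with an exact power-law spectrum, and

$$\chi_p=\min_{0<s\le q}\frac{p+\Gamma(s)}s .$$

The minimum occurs at an integer or at $s=q$. This proves (4) for $1\le q\le2$ and extends it to every $q>0$.

*Intermediate range.* Suppose $h_s<1$. Then $\Omega_p(h_s)=p-m_ph_s$, and testing (7) at $h_s$ gives $\kappa_p\le(\chi_p-m_p)h_s/(1+h_s)$. The two terms of (10) therefore cross at

$$
\delta_c=\nu^{\kappa_p/(\chi_p-m_p)}\ \ge\ \delta_m .
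$$

The whole range assigned to (3) thus belongs to the dissipative power law. There, **(3) is too small by at least a factor $(\delta_m/\delta)^{\chi_p-m_p}$**, up to the $\delta^\varepsilon$ accuracy of (10).

The reason is that (3) discards regions whose cascade has already stopped. In such regions the exit time decreases with $\delta$ more slowly than in the inertial range, so they dominate positive moments. Equation (10) still makes $\ln\Sigma_p/\ln Re$ asymptotically a function of $\ln\delta/\ln Re$. A collapse in these variables, such as the one reported in [3, 8], is consequently compatible with (10).

*An example.* The She–Lévêque exponents [19] are $\zeta_q=q/9+2[1-(2/3)^{q/3}]$. The equations of Section 3.3 give $\chi_1\simeq2.33$ and $\kappa_1\simeq0.42$. The minimizer in (2) reaches $h=1$ at $p\simeq5.6$, and (2) fails at all higher orders.

### 3.3 A technical remark on logarithms

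For the multiplicative cascades of the Appendix, the factors $\delta^{\pm\varepsilon}$ can be removed in the classical range $h_s<1$, except at the triangular orders $p=1,3,6,\dots$. Write $a_n=x_1\cdots x_n$ and $\zeta_q=-\log_2\langle x^q\rangle$. Define $\chi>0$ and $q>0$ by

$$\zeta_{-\chi}=-p,\qquad \zeta_{-q}=q-p-m_p .$$

Suppose $h_s=\zeta'_{-\chi}<1$. Then $\chi>p\ge m_p$ and $q<\chi$, so $\zeta'_{-q}<1$ as well. The Legendre relation between $c$ and $\zeta$ gives $\chi_p=\chi$ and $\kappa_p=q-m_p$.

**Theorem 2.** *If, in addition, $p$ is not a triangular number, then $\Sigma_p\asymp\delta^{\chi_p}+\nu^{\kappa_p}\delta^{m_p}$.*

*Proof.* Write $m=m_p$. Let $Q_1$ and $Q_2$ be the product laws whose densities on the first $n$ multipliers are $\ell_n^pa_n^{-\chi}$ and $\ell_n^{p+m}(a_n\ell_n)^{-q}$.

By (9) with $K>\chi$, the part of (11) with $N<n_D$ is at most a constant times

$$
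\delta^\chi\Big\langle\sum_N(a_N/\delta)^\chi\min(1,\delta/a_N)^K\Big\rangle_{Q_1}\lesssim\delta^\chi ,
$$

because $a_N$ decreases at least geometrically.

If $n_D=n$, apply (9) to eddy $n-1$, whose amplitude is $\gtrsim A:=\nu/\ell_n$. Use $k-1$ factors for scales below $\ell_n(\delta/A)^{1/k}$ and $k$ factors above. Both sums are geometric, since $p$ is not triangular. Their total is $O(\ell_n^{p+m}\delta^m\nu^{-m})$. The upper bound follows from

$$\langle\ell_{n_D}^{p+m}\rangle=\langle(a_{n_D}\ell_{n_D})^q\rangle_{Q_2}\lesssim\nu^q .$$

For the lower bound, put $S_n=\sum_{j\le n}a_j\ell_n/(a_n\ell_j)$. When $S_n\le L$, Lemma 2 applies with $\sigma_i=La_n\ell_n^{-i}$. Reversing the order of the first $n$ multipliers preserves $a_n$ and turns $S_n$ into a partial sum of

$$S=\sum_{j\ge0}\prod_{r\le j}(2x_r)^{-1}.$$

This series converges almost surely under both laws, since the mean of $-\log_2x$ is less than one. Also, a random walk with positive steps $Y$ has mean overshoot at most $\langle Y^2\rangle/\langle Y\rangle$ over any level [20]. For $L$ large and all $0<u\le1$, it follows that

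$$
\sum_nQ_1(S_n\le L,\ u/L\le a_n\le u)\ \ge\ Q_1(S\le L,\ \exists n:\ u/L\le a_n\le u)\ \ge\ \tfrac12 . \tag{13}
$$

The same holds for $Q_2$ with $a_n\ell_n$ in place of $a_n$.

Take $u=\gamma\delta/L$. Lemma 2(a) with $K=0$ and (13) give

$$\Sigma_p\gtrsim\sum_n\ell_n^pP(M_{\ell_n}<\delta)\gtrsim\delta^\chi .$$

Next take $u=\gamma\nu$ and $F_n=\{S_n\le L,\ u/L\le a_n\ell_n\le u\}$. The $Q_2$ version of (13) gives

$$
\sum_n\langle\ell_n^p(\delta/a_n)^m;F_n\rangle\gtrsim\nu^{q-m}\delta^m .
$$

Each realization belongs to boundedly many $F_n$, so the part with $a_n\ge\delta$ is $\lesssim\Sigma_p$ by Lemma 2(b). The remaining part is at most

$$\delta^\chi\Big\langle\sum_{n:\,a_n<\delta}(a_n/\delta)^{\chi-m}\Big\rangle_{Q_1}\lesssim\delta^\chi\lesssim\Sigma_p .\qquad∎$$

### 3.4 Negative orders and the intermediate dissipative range

Negative moments select fast exits, which viscosity suppresses. Put

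$$\ell(h)=\max\big(\delta^{1/h},\nu^{1/(1+h)}\big),\qquad\varphi(h)=c(h)+p(1-h).$$

**Theorem 3.** *Assume (H1)–(H3). For $p<0$,*

$$
\Sigma_p(\delta)\approx\delta^p\max\Big\{1,\ \sup_{h_{\min}\le h\le1}\ell(h)^{\varphi(h)}\Big\}. \tag{14}
$$

*Proof.* Write $z=-p$ and take $\varepsilon<h_{\min}/4$.

*Lower bound.* If $n<n_D$ and $a_n\ge\delta$, the variance bound in Lemma 1 gives $P_a(T\le\delta\ell_n/a_n)\gtrsim1$. The choice $n=0$ yields $\Sigma_p\gtrsim\delta^p$.

Given $h$ with $\varphi(h)<0$, use (H3) with the largest $n$ such that $C^{-1}\ell_n^{h+\varepsilon}\ge\max(\delta,\lambda\nu/\ell_n)$. This yields $\Sigma_p\gtrsim\delta^{p+O(\varepsilon)}\ell(h)^{\varphi(h)}$. If there is no such $n$, then $\ell(h)\gtrsim1$ and the previous bound suffices.

Only finitely many $h$ are needed: divide $[h_{\min},1]$ into closed intervals of length at most $\varepsilon$, and choose a minimizer of $c$ in each. Since $\ell(h)\ge\delta^{1/h_{\min}}$, this changes (14) by a factor $\delta^{O(\varepsilon)}$.

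*Upper bound.* The variable

$$Z=1+\sup_j\ \ell_j^\varepsilon\max_{[0,2^j]}(|g_j|+|g_j'|)$$

has all moments and is independent of the amplitudes. Call eddy $j$ *present* if $a_j\ell_j\ge\nu/(2\lambda)$. If it is not present, it and all later eddies vanish on $[0,\ell_j]$.

If $T<1$ and $\ell_{n+1}<T\le\ell_n$, then

$$
\delta\lesssim Z\sum_{j\le n,\ j\text{ present}}\ell_j^{-\varepsilon}a_jT/\ell_j ,
$$

where (H1) bounds the eddies beyond $n$ by the term $j=n$. Put $Y_j=CZ\ell_j^{-2\varepsilon}a_j/\delta$. Some present $j\le n$ satisfies $Y_j\ge\ell_j/T\ge1$, so

$$
T^{-z}\le1+\sum_{j\text{ present}}(Y_j/\ell_j)^z\,\mathbf 1_{Y_j\ge1}.
$$

If $\ell_j<\delta^{4/h_{\min}}$ or $a_j<\delta^{1+9\varepsilon/h_{\min}}$, then $Y_j\lesssim Z\ell_j^{\varepsilon/4}$. Bounding the indicator by a large power of $Y_j$ shows that all such terms have total mean $O(1)$.

There remain $O(\ln(1/\delta))$ indices. The term $j=0$ and the events $h_j\ge1$ contribute $O(\delta^{p-O(\varepsilon)})$. For the other allowed values $h$ of $h_j$, the two lower bounds on $a_j$ imply $\ell_j\gtrsim\delta^{O(\varepsilon)}\ell(h)$. Divide these values into intervals of length at most $\varepsilon$. By (H2), each interval contributes $O(\delta^{p-O(\varepsilon)}\ell_j^{\varphi(h)})$ for some $h$ in it. Since $\varphi\ge-z$, this is bounded by (14) times $\delta^{-O(\varepsilon)}$. ∎

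Suppose that $c$ is convex and $\varphi$ takes negative values. Let $h_s$ and $h_d$ minimize $\varphi/h$ and $\varphi/(1+h)$. When $c$ is differentiable at these points, $h_s<h_d$. Both ratios are monotone on either side of their minima. For $h_s<h(\delta)<h_d$, the supremum in (14) is therefore attained at $h(\delta)$, and (14) becomes (3). The Frisch–Vergassola mechanism thus operates at negative orders.

## 4. The dissipative range of the Navier–Stokes equations

The exponent $m_p$ does not involve $D(h)$, which suggests that it holds beyond synthetic signals. On the torus of dimension $d=2$ or $3$, consider

$$
du=[\nu\Delta u-B(u,u)]\,dt+dW, \tag{15}
$$

where $B(u,u)$ is the solenoidal part of $u\cdot\nabla u$. The Wiener process $W$ is smooth in space and has independent coefficients in the solenoidal trigonometric basis. In this section $\nu>0$ is fixed, and constants may depend on it.

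Let $u$ be a stationary solution whose past is independent of future noise increments. We assume:

- **(S)** For each fixed $t_0$, almost surely $u(t_0)$ is smooth, and $u$ agrees with the strong solution starting from $u(t_0)$ as long as the latter exists.

For $d=2$, (S) always holds and all Sobolev norms have finite moments [21]. For $d=3$, (S) asks for fixed-time smoothness and weak–strong uniqueness (see [22, 23]). It allows singularities at exceptional times.

The signal is the longitudinal cut $v(r)=u_1(x_0+re_1,0)$, so $T$ is now an exit distance. Let $K$ be the least integer with $K(K+1)/2>p$, and put $Ju=(v'(0),\dots,v^{(K)}(0))$.

We assume that $JW(1)$ has an invertible covariance $\Lambda$. It is enough to force sine and cosine modes at $\lceil K/2\rceil$ wavevectors with distinct nonzero $|k_1|$, each with a polarization not orthogonal to $e_1$. Indeed, a nonzero polynomial of degree at most $K$ cannot vanish at zero and at all the points $\pm ik_1$. One wavevector suffices for $p<3$.

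**Theorem 4.** *Let $p>0$. Put $L_p(\delta)=\ln(1/\delta)$ if $p$ is triangular, and $L_p(\delta)=1$ otherwise. There are events $G$, not depending on $\delta$ and of probability arbitrarily close to one, such that*

$$
\langle T^p;G\rangle\asymp\delta^{m_p}L_p(\delta)\qquad(\delta\to0). \tag{16}
$$

*In particular $\Sigma_p\gtrsim\delta^{m_p}L_p$. If $\langle\|u\|_{H^{K+3}}^{2K+1}\rangle<\infty$, as is always the case for $d=2$, then $\Sigma_p\asymp\delta^{m_p}L_p$.*

The smooth law $\Sigma_p\asymp\delta^p$ therefore fails for every $p\ge1$. The exponent is $(p+1)/2$ for $1\le p\le3$, then $(p+3)/3$ for $3\le p\le6$, and so on. The proof uses the noise in a short final time window, an idea also used in [24] to obtain densities of Fourier projections.

*Proof.* **Step 1: isolating $K$ noise variables.** Write $\|\cdot\|_s$ for the $H^s$ norm, with $s=K+3$. For dyadic $R\ge1$ put $\tau=\tau_0R^{-2}$, and let $\beta(t)=W(t-\tau)-W(-\tau)$ on $[0,\tau]$. Gaussian regression gives

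$$
\beta(t)=\tilde\beta(t)+(t/\tau)\,Ey,\qquad y=J\beta(\tau)\sim N(0,\tau\Lambda).
$$

Here $E$ is a fixed linear map into smooth fields with $JE={\rm id}$. The vector $y$ is independent of $\tilde\beta$ and of the past up to time $-\tau$. Set

$$
X_R=\|u(-\tau)\|_s+\sup\|\tilde\beta\|_{s+2},\qquad G_R=\{X_R\le R,\ |y|\le AR\}.
$$

The constants $A$ and $\tau_0$ are fixed below. By stationarity, $P(G_R)\to1$.

**Step 2: dependence on $y$.** Fix $u(-\tau)$ and $\tilde\beta$ with $X_R\le R$. In shifted time, (15) reads

$$
u^y(t)=e^{\nu t\Delta}u(-\tau)+\beta(t)+\int_0^te^{\nu(t-t')\Delta}\big[\nu\Delta\beta-B(u^y,u^y)\big]dt' .
$$

We have $\|e^{\nu t\Delta}B(f,g)\|_s\lesssim t^{-1/2}\|f\|_s\|g\|_s$. On a ball of radius $O(AR)$, the quadratic term thus has Lipschitz constant $O(A\sqrt{\tau_0})$.

For small $\tau_0$, the contraction principle gives a solution with $\|u^y\|_s\lesssim AR$ for all $|y|\le AR$. Subtracting two such equations gives

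$$
\|u^y(\tau)-u^{y'}(\tau)-E(y-y')\|_s\lesssim A\sqrt{\tau_0}\,|y-y'| .
$$

At $y=0$ we have $|Ju^0(\tau)|\le C_0R$, with $C_0$ independent of $A$. Fix $A=2C_0+2$. By (S), $u(0)=u^y(\tau)$ on $G_R$.

Let $J_\ell$ replace the derivatives in $J$ by normalized differences of step $\ell/K$, with $J_0=J$. On $H^s$ we have $\|J_\ell-J\|\lesssim\ell$. For small $\tau_0$ and $\ell_*$, the map $\Phi_\ell(y)=J_\ell u^y(\tau)$ therefore satisfies

$$
{\rm Lip}(\Phi_\ell-{\rm id})\le\tfrac12\qquad(0\le\ell\le\ell_*).
$$

It is injective and changes volumes by bounded factors. The image of $\Phi_0$ contains the ball of radius $AR/2$ about $\Phi_0(0)$, and hence the unit ball.

**Step 3: small oscillations.** Put $\Pi(\ell)=\prod_{i\le K}\min(1,\delta/\ell^i)$. Let $\ell\le\ell_*$. On $G_R$, the event $M_\ell<\delta$ confines $\Phi_\ell(y)$ to a box of volume $O(R^K\Pi)$. The density of $y$, even multiplied by $(1+|y|)^r$, is $O(R^K)$. Averaging over $y$ alone gives

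$$
\big\langle(1+|y|)^r;\ G_R,\ M_\ell<\delta\big\rangle_y\lesssim R^{2K}\Pi(\ell) \tag{17}
$$

for each fixed $r\ge0$, uniformly in $R$. Monotonicity of $M_\ell$ extends this to $\ell_*\le\ell\le1$.

For the converse, fix $R$ with $P(X_R\le R)>0$. For small $\delta$ and $\ell\le\delta^{1/K}$, the Taylor remainder $O(R\ell^{K+1})$ is less than $\delta/2$. Then $M_\ell<\delta$ holds on $G_R$ whenever

$$|\Phi_0(y)_i|\le\frac{\min(1,\delta/\ell^i)}{4K}\qquad(1\le i\le K).$$

This box lies in the unit ball, and the density of $y$ is bounded below on $|y|\le AR$. Thus $P(G_R,M_\ell<\delta)\gtrsim\Pi(\ell)$ in this range, with a constant depending on $R$.

**Step 4: integration.** The function $\ell^p\Pi(\ell)$ increases as a power up to $\ell=\delta^{1/k}$, where it equals $\delta^{m_p}$. If $p$ is not triangular, then $K=k$ and it decreases as a power thereafter. If $p$ is triangular, then $K=k+1$ and it remains constant up to $\delta^{1/K}$ before decreasing. Integration against $p\,d\ell/\ell$ proves (16) with $G=G_R$.

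**Step 5: removing $G$.** On $G_R\setminus G_{R/2}$ we have $R\lesssim\tilde X+|y|$, where

$$
\tilde X=\|u(-4\tau)\|_s+\sup_{[-4\tau,-\tau]}\|W-W(-4\tau)\|_{s+2}+\sup\|\tilde\beta\|_{s+2}.
$$

This variable is determined by $\tilde\beta$ and the past. Under the moment assumption, its moment of order $r=2K+1$ is bounded uniformly in $R$. Inserting $1\lesssim R^{-r}(1+\tilde X)^r(1+|y|)^r$ and using (17) gives

$$P(G_R\setminus G_{R/2},\ M_\ell<\delta)\lesssim\Pi(\ell)/R .$$

Summing over dyadic $R\ge2$ and adding the contribution of $G_1$ yields $P(M_\ell<\delta)\lesssim\Pi(\ell)$. Step 4 completes the proof. ∎

## 5. Conclusions

For the signals (5), $D(h)$ determines the scaling of exit times at every order, threshold and Reynolds number. Positive moments follow the two-power law (10), while a pseudo-algebraic range occurs only for negative moments. The dissipative exponent $m_p$ also follows from the Navier–Stokes equations with random forcing.

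The results have the following limits:

- Theorems 1–3 take the multifractal hypothesis as given. They require $h_{\min}>0$, which excludes the lognormal model and the random $\beta$-model with $h_{\min}=0$.
- Theorem 4 does not determine the dependence on $\nu$. In three dimensions, its upper bound for the unrestricted mean requires a moment assumption.
- All averages are ensemble averages. The branches of $m_p$ beyond $p=3$ come from rare, nearly degenerate extrema, so observing them would require long records.

## Appendix. Multiplicative signals

Following [16], let

$$a_n(t)=\prod_{j=1}^nx_j(t/\ell_j),$$

where the $x_j$ are independent copies of a stationary process. Assume that $0<x_j\le2^{-h_{\min}}$, that each derivative of $\ln x_j$ has a deterministic bound, and that all negative moments of $x_j(0)$ are finite. Condition (H1) follows by summing a geometric series.

Put $\zeta_q=-\log_2\langle x^q\rangle$ and $c(h)=\sup_{q\in\mathbb R}(\zeta_q-qh)$. This function is nonnegative and lower semicontinuous. It is superlinear because $\zeta_q$ is finite for every $q$. Chernoff's inequality gives (H2) with $C=1$ and $\varepsilon=0$.

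If $c(h)<\infty$, there is a law $Q$ of $-\log_2x$ with mean $h$ and relative entropy $c(h)$, in bits, with respect to the original law. It is an exponential tilt or, at an endpoint of the support, a point mass. By the strong law of large numbers, there is $C$ such that, with $Q$-probability at least $1/2$, for all $j$,

$$
|\log_2a_j+jh|\le\varepsilon j+C,\qquad \log_2\frac{dQ^{\otimes j}}{dP^{\otimes j}}\le(c(h)+\varepsilon)j+C .
$$

Changing measure on the first $n$ multipliers proves (H3).

Every multiplier law with the stated bounds can be realized, for instance by multipliers constant in time. Smooth mixing multipliers give ergodic examples. The She–Lévêque spectrum corresponds to $x=2^{-1/9}(2/3)^{N/3}$, with $N$ Poisson of mean $2\ln2$.
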